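# Determinants of linearized Allen–Cahn operators and the universal prefactor of nucleation theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the asymptotics, including the constant term, of the zeta-regularized determinant of the Allen–Cahn operator linearized at a thin interface. Up to local terms, it is the determinant of the Jacobi operator of the limit hypersurface. This holds in every dimension, on curved manifolds and for systems. For the critical droplet we obtain a proof of the universal exponents predicted for Langer's nucleation prefactor. For symmetric wells in even dimensions we also obtain the universal amplitude.

## 1. Introduction

In this paper we study the regularized product of all the eigenvalues of the Allen–Cahn operator linearized at a thin interface. The question comes from the theory of metastability, which we describe first.

Let $W$ be a potential with two wells of equal depth, and tilt it to $W_\varepsilon=W+\varepsilon G$. One well, $a^+(\varepsilon)$, becomes metastable. It decays through a critical droplet, a radial solution $U$ of $\Delta U=W_\varepsilon'(U)$ in $\mathbb R^n$ with energy $S$ and radius $R$ of order $1/\varepsilon$. In the theories of Langer [La] and of Callan and Coleman [CC], the Arrhenius factor in the decay rate is multiplied by

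$$\mathcal A=\Big(\frac S{2\pi}\Big)^{n/2}\left|\frac{\det'\big(-\Delta+W_\varepsilon''(U)\big)}{\det\big(-\Delta+W_\varepsilon''(a^+(\varepsilon))\big)}\right|^{-1/2}. \tag{1.1}$$

The prime removes the $n$ translation modes.

Following Langer, Günther, Nicole and Wallace [GNW] predicted that $\mathcal A$ contains a power $R^b$ which does not depend on the potential: $b=-1,\ 7/3,\ 2$ for $n=2,3,4$. The remaining growth should only renormalize the Arrhenius exponent. In even dimensions the amplitude is also expected to be universal; see Kiselev and Selivanov [KS] and Voloshin [Vo] for $n=2$, and Garriga [Ga] for $n=4$. The principle behind these predictions is that the field may be replaced by a membrane. The determinant of the field operator should then equal that of the Jacobi operator of the interface, up to local terms.

For the quartic potential, (1.1) has been computed by formal expansions in [MRo, MRu, IMNU], and most recently, to four orders in any dimension, by Nemevšek, Plešec and Ubaldi [NPU]. These calculations use spherical symmetry and the explicit kink, and they do not estimate the remainders. For a flat quartic wall the variables separate, and the principle was verified by Provero and Vinti [PV]. We know of no proof for the droplet, or for curved interfaces in general.

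The mathematical results concern the bottom of the spectrum. Lower bounds are due to Alikakos and Fusco [AF] and Chen [Ch]. Finitely many eigenvalues are compared with those of the Jacobi operator in [Hi, CM, Ma]. For the determinant this is not enough. The lowest band contains about $\varepsilon^{1-n}$ eigenvalues, and the sum of their logarithms is needed with an error $o(1)$.

We prove the principle for solutions of

$$\varepsilon^2\Delta u=W_\varepsilon'(u) \tag{1.2}$$

with a single layer along a closed hypersurface $\Sigma$. If $P_\varepsilon=-\varepsilon^2\Delta+W_\varepsilon''(u_\varepsilon)$ and $J$ is the Jacobi operator of $\Sigma$, then

$$\log|{\det}'P_\varepsilon|=\log|{\det}'(\varepsilon^2J)|+\text{local terms}+O(\varepsilon|\log\varepsilon|).$$

The predictions for (1.1) follow. Our results concern the determinant; we do not address the derivation of (1.1) from a dynamics.

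### 1.1. Sketch of the proof

We split $\log|\lambda|$ into a part that is smooth at $\lambda=0$ and a singular part with small support. By finite speed of propagation, the first part contributes only local terms. The second part sees only the lowest band. We describe this band, up to $O(\varepsilon^N)$, by an operator $\varepsilon^2J+E$ on the interface, where $E$ vanishes to third order in $(\varepsilon,\varepsilon\nabla)$.

For $n\ge3$ the effect of $E$ on the determinant need not be small, so we show instead that it is local. We decompose the singular part according to the size $s\in[\varepsilon^2,1]$ of the eigenvalues. At scale $s$ the natural semiclassical parameter is $\hbar=\varepsilon/\sqrt s$, and $E$ has relative size $\varepsilon$ at every scale. Each term of the resulting trace expansion that does not vanish as $\varepsilon\to0$ carries a positive power of $s$. These terms can therefore be integrated down to $s=0$. They produce neither a logarithm nor a nonlocal constant.

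## 2. Notations and results

Throughout, $n\ge2$ and $m=n-1$. Constants $c,C$ do not depend on $\varepsilon$.

### 2.1. The potential

Let $W,G\in C^\infty(\mathbb R^k)$. Primes denote gradients and Hessians. We assume that $a^+\ne a^-$ are nondegenerate local minima of $W$, joined by a solution of $q''=W'(q)$ with $q(\pm\infty)=a^\pm$, and that

$$L=-\partial_z^2+W''(q)\ge0\quad\text{on }L^2(\mathbb R;\mathbb R^k),\qquad \ker L=\mathbb Rq'.$$

For $k=1$ this holds for every double well with nondegenerate minima of equal depth, because $q'$ has no zeros. Set

$$\sigma=\int|q'|^2,\qquad \psi=q'/\sqrt\sigma,\qquad \delta=G(a^+)-G(a^-).$$

Fix $\gamma>0$ such that $L\ge4\gamma$ on $\psi^\perp$ and $W''(a^\pm)\ge4\gamma$. Let $a^\pm(\varepsilon)$ be the minima of $W_\varepsilon$ near $a^\pm$.

We speak of the *symmetric case* if an orthogonal involution $\iota$ of $\mathbb R^k$ satisfies $W\circ\iota=W$, $G\circ\iota=-G$ and $q(-z)=\iota q(z)$. An even scalar double well with a linear tilt is an example.

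### 2.2. Local variables and local expressions

Let $M$ be a closed Riemannian $n$-manifold or the Euclidean space $\mathbb R^n$. Let $\Sigma_\varepsilon$, $|\varepsilon|\le\varepsilon_0$, be a smooth family of closed embedded hypersurfaces, parametrized by $\Sigma=\Sigma_0$. Each $\Sigma_\varepsilon$ divides $M$ into two open sets $M_\varepsilon^\pm$ with common boundary $\Sigma_\varepsilon$, and $M^-_\varepsilon$ is bounded.

Let $r$ be the signed distance from $\Sigma_\varepsilon$, positive in $M^+_\varepsilon$. On a fixed tube $|r|<3r_0$ we use Fermi coordinates $(y,r)$, and we put $z=r/\varepsilon$. Then

$$\Delta=\partial_r^2+H_r\partial_r+\Delta_r,\qquad d\mathrm{vol}_M=\alpha\,dr\,d\mathrm{vol}_{\Sigma_\varepsilon}.$$

Here $H=H_0$ is the mean curvature. With $\nu$ the normal and $A$ the second fundamental form, the Jacobi operator is

$$J_\varepsilon=-\Delta_{\Sigma_\varepsilon}-|A|^2-\mathrm{Ric}(\nu,\nu),\qquad J=J_0,\qquad d=\dim\ker J .$$

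Give weight $j$ to the $j$-th derivatives of the metric at the origin of a coordinate system. An *interior invariant* is a polynomial in these derivatives, taken in normal coordinates, whose value does not depend on the orthonormal frame. A *surface invariant* is defined in the same way, using Fermi coordinates built on normal coordinates of the hypersurface. By Weyl's theorem [Gi], the interior invariants of weight at most 3 are spanned by $1$ and $\mathrm{Scal}$. The surface invariants of weight 2 are spanned by $H^2$, $|A|^2$, $\mathrm{Ric}(\nu,\nu)$ and $\mathrm{Scal}$.

A *local expression* is a sum

$$\mathcal I(\varepsilon)=\sum_{j=0}^n\varepsilon^{j-n}\Big(\int_{M_\varepsilon^+}p_j^++\int_{M_\varepsilon^-}p_j^-+\int_{\Sigma_\varepsilon}p_j\Big). \tag{2.1}$$

Here $p_j^\pm$ are interior invariants of weight at most $j$, $p_j$ is a surface invariant of weight at most $j-1$, and $p_0=0$. The polynomials are the same for all geometries. If $M=\mathbb R^n$, the two volume terms are replaced by $\int_{M_\varepsilon^-}(p_j^--p_j^+)$.

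If $G=0$ we require the weights to be exactly $j$ and $j-1$. In the symmetric case we require

$$p_j=0\ \text{ for even }j,\qquad p_j^-=(-1)^jp_j^+ . \tag{2.2}$$

In all cases the local expressions form a finite-dimensional vector space.

### 2.3. Layers

Let $\mathcal B$ be the class of smooth functions $F(\varepsilon,y,z)$ that converge as $z\to\pm\infty$ to limits $F^\pm(\varepsilon)$ independent of $y$. The convergence must be faster than any power of $z$, together with all derivatives. Lemma 3.1 attaches to each hypersurface a formal profile $q+\sum_{j\ge1}\varepsilon^ju_j(y,z)$.

A family $u_\varepsilon$ is a *layer* along $\Sigma_\varepsilon$ if it solves (1.2) up to $O(\varepsilon^\infty)$ and

$$u_\varepsilon=\hat u(\varepsilon,y,r/\varepsilon)+O(\varepsilon^\infty)\ \text{ for }|r|<2r_0,\qquad u_\varepsilon=a^\pm(\varepsilon)+O(\varepsilon^\infty)\ \text{ for }\pm r>r_0 ,$$

where $\hat u\in\mathcal B$ is asymptotic to the formal profile of $\Sigma_\varepsilon$. Remainders are measured in all $C^l$ norms, and in all Schwartz seminorms if $M=\mathbb R^n$. We put $P_\varepsilon=-\varepsilon^2\Delta+W_\varepsilon''(u_\varepsilon)$ and $V=W_\varepsilon''(\hat u)\in\mathcal B$.

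### 2.4. Determinants

Let $Y$ be $P_\varepsilon$ or $\varepsilon^2J_\varepsilon$. By Proposition 5.3, for small $\varepsilon$ we have $Y\ge-C\varepsilon^2$. Exactly $d$ eigenvalues are $O(\varepsilon^3)$, and the others have modulus at least $c\varepsilon^2$. A prime means that these $d$ eigenvalues are omitted.

If $M=\mathbb R^n$, traces are relative. That is, $\operatorname{Tr}f(P_\varepsilon)$ is the integral of the diagonal of $f(P_\varepsilon)-f(P^+_\varepsilon)$, where $P_\varepsilon^+=-\varepsilon^2\Delta+W_\varepsilon''(a^+(\varepsilon))$. Define by analytic continuation

$$\zeta_Y(w)={\sum_{\lambda<\gamma}}'|\lambda|^{-w}+\frac1{\Gamma(w)}\int_0^\infty t^{w-1}\Big(\operatorname{Tr}e^{-tY}-\sum_{\lambda<\gamma}e^{-t\lambda}\Big)dt,\qquad \log|{\det}'Y|=-\zeta_Y'(0).$$

On a closed manifold $\zeta_Y(w)=\sum'|\lambda|^{-w}$. On $\mathbb R^n$ we obtain the ratio in (1.1).

Fix an even $\varphi\in C_c^\infty(-\gamma,\gamma)$ equal to 1 near 0, and set

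$$\omega(\lambda)=-\int_0^1\varphi(\lambda/s)\frac{ds}s,\qquad \Lambda(Y)=-\frac{d}{dw}\Big|_{w=0}\frac1{\Gamma(w)}\int_0^1t^{w-1}\operatorname{Tr}e^{-tY}dt .$$

Near 0 we have $\omega(\lambda)=\log|\lambda|+c_\varphi$ for a constant $c_\varphi$.

Let $\ell(\lambda)$ be the entire function obtained by putting $e^{-t\lambda}$ in place of the trace in $\Lambda$. For $\lambda>0$ we have $\log\lambda-\ell(\lambda)=-\int_1^\infty e^{-t\lambda}dt/t$. Hence $\log|\lambda|-\ell-\omega$ agrees on $[-1,\infty)$ with a Schwartz function $f_0$. Splitting the integral in $\zeta_Y$ at $t=1$ gives

$$\log|{\det}'Y|=\Lambda(Y)+\operatorname{Tr}f_0(Y)+\operatorname{Tr}'\omega(Y)+c_\varphi d. \tag{2.3}$$

### 2.5. Main results

**Theorem 2.1.** *There is a local expression $\mathcal I$, depending only on $n,W,G,q$, such that for every layer*

$$\log|{\det}'P_\varepsilon|=\log|{\det}'J|+2\zeta_J(0)\log\varepsilon+\mathcal I(\varepsilon)+O(\varepsilon|\log\varepsilon|).$$

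In view of (2.3), the theorem rests on the following two statements.

**Theorem 2.2.** *Let $Y$ be $P_\varepsilon$ or $\varepsilon^2J_\varepsilon$, and let $f$ be a Schwartz function. Then $\operatorname{Tr}f(Y)$ and $\Lambda(Y)$ are, up to $O(\varepsilon)$, local expressions independent of the layer.*

**Theorem 2.3.** *The difference $\operatorname{Tr}'\omega(P_\varepsilon)-\operatorname{Tr}'\omega(\varepsilon^2J_\varepsilon)$ is, up to $O(\varepsilon|\log\varepsilon|)$, a local expression independent of the layer.*

Solutions concentrating on nondegenerate hypersurfaces were constructed by Pacard and Ritoré [PR]. We need the expansion to all orders, so we include a proof of the following version.

**Proposition 2.4.** *Suppose that $\Sigma$ has mean curvature $\delta/\sigma$. Assume either that $M$ is closed and $J$ is invertible, or that $M=\mathbb R^n$ and $\Sigma$ is a sphere. Then there is a layer with $\Sigma_0=\Sigma$ that solves (1.2) exactly for small $\varepsilon$. In the second case it is radial.*

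For $\delta>0$, the droplet is $U(x)=u_\varepsilon(\varepsilon x)$, where $u_\varepsilon$ is this radial layer (see Remark 7.1 for uniqueness). Put

$$R=\frac{m\sigma}{\delta\varepsilon},\qquad J_*=-\Delta_{\mathbb S^m}-m .$$

Let $\kappa_n$ be the constant term in the small-time expansion of $\operatorname{Tr}e^{-tJ_*}$. It vanishes for even $n$, and $\kappa_3=7/3$.

**Theorem 2.5.** *There is a polynomial $Q$ of degree at most $n$ such that the prefactor (1.1) satisfies*

$$\mathcal A=\Big(\frac{\sigma|\mathbb S^m|}{2\pi n}\Big)^{n/2}|{\det}'J_*|^{-1/2}\;R^{\,n(n-3)/2+\kappa_n}\;e^{Q(R)}\big(1+O(\varepsilon|\log\varepsilon|)\big).$$

*In the symmetric case $Q$ contains only the powers $R^{n-1},R^{n-3},\dots$. For even $n$ it then has no constant term, so the amplitude is universal. In particular, in that case,*

$$\mathcal A\sim\frac{\varepsilon\delta}{2\pi}\,e^{\beta_1R}\quad(n=2),\qquad \mathcal A\sim\frac{e^{\zeta'(-2)}}4\,\sigma^2R^2\,e^{\beta_3R^3+\beta_1R}\quad(n=4),$$

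*where $\zeta$ is the Riemann zeta function and the $\beta_i$ are constants.*

**Corollary 2.6.** *Let $n=3$ and $G=0$, in the symmetric case. There are constants $c_0,\dots,c_5$, depending only on $W$ and $q$, with the following property. For every nondegenerate separating minimal surface $\Sigma$ in a closed manifold, the solutions of Proposition 2.4 satisfy*

$$\begin{aligned}\log|\det P_\varepsilon|={}&\frac{c_0|M|}{\varepsilon^3}+\frac{c_1|\Sigma|}{\varepsilon^2}+\frac{c_2}\varepsilon\int_M\mathrm{Scal}+\Big(\frac{\chi(\Sigma)}3+\frac1{2\pi}\int_\Sigma\big(|A|^2+\mathrm{Ric}(\nu,\nu)\big)\Big)\log\varepsilon\\&+\log|\det J|+\int_\Sigma\big(c_3|A|^2+c_4\mathrm{Ric}(\nu,\nu)+c_5\mathrm{Scal}\big)+O(\varepsilon|\log\varepsilon|).\end{aligned}$$

Section 3 constructs the formal profile. Theorem 2.2 is proved in Section 4. Section 5 reduces the lowest band to an operator on the interface, and Section 6 uses this reduction to prove Theorem 2.3. The other results are deduced in Section 7. The Appendix contains a resolvent estimate and two determinants on spheres.

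## 3. The one-dimensional profile

Fix a hypersurface, and write (1.2) in the variables $(y,z)$ as $\mathcal N(u)=0$, where

$$\mathcal N(u)=-u_{zz}-\varepsilon H_{\varepsilon z}u_z-\varepsilon^2\Delta_{\varepsilon z}u+W_\varepsilon'(u). \tag{3.1}$$

**Lemma 3.1.** *There are unique formal series $\hat u=q+\sum_{j\ge1}\varepsilon^ju_j(y,z)$ and $\hat h=\sum_{j\ge0}\varepsilon^jh_j(y)$ such that*

$$u_j\in\mathcal B,\qquad \int u_j\cdot q'\,dz=0,\qquad \mathcal N(\hat u)=-\varepsilon\hat h\,q'.$$

*We have $h_0=H-\delta/\sigma$. The functions $u_j(\cdot,z)$ and $h_{j-1}$ are surface invariants of weight at most $j$, and exactly $j$ if $G=0$. In the symmetric case $\hat h$ is even in $\varepsilon$ and*

$$\hat u(-\varepsilon,y,-z)=\iota\,\hat u(\varepsilon,y,z). \tag{3.2}$$

*Proof.* The matrix $W''(q)$ converges exponentially to positive definite limits. Hence $L^{-1}$ preserves the Schwartz functions in $\psi^\perp$. After subtracting a smooth step function with limits $W''(a^\pm)^{-1}F^\pm$, we see that $Lu=F\in\mathcal B$ is solvable in $\mathcal B$ if and only if $\int F\cdot q'=0$. The solution is unique modulo $q'$.

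At order $\varepsilon^j$ the equation reads
$$Lu_j=F_j-h_{j-1}q',$$
where $F_j$ is built from the earlier terms. Powers of $z$ multiply only derivatives of $q$ and of the $u_i$, so $F_j\in\mathcal B$. Solvability determines $h_{j-1}$, and the normalization determines $u_j$. Since $F_1=Hq'-G'(q)$, we obtain the formula for $h_0$.

In (3.1), each derivative of the metric and each derivative in $y$ comes with one power of $\varepsilon$. The only other source of $\varepsilon$ is the term $\varepsilon G$. This gives the weights by induction.

In the symmetric case, $\iota\hat u(-\varepsilon,y,-z)$ and $\hat h(-\varepsilon)$ solve the same problem. The last assertion follows by uniqueness. ∎

## 4. Smooth functions of the operator

Consider operators $Y_\tau=-\Delta_{g_\tau}+V_\tau$ on $\mathbb R^n_X$, where $V_\tau$ is a symmetric matrix and $\tau$ is a finite-dimensional parameter. We assume that $g_\tau$, $g_\tau^{-1}$ and $V_\tau$ are bounded with all $X$-derivatives, uniformly in $\tau$. We also assume that the coefficients are smooth in $\tau$, and that each $\tau$-derivative is bounded in $\langle X\rangle^NC_b^\infty$ for some $N$. Put
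$$\|F\|_{N,l}=\sup_{X,\,|\beta|\le l}\langle X\rangle^{-N}|\partial_X^\beta F| .$$

**Lemma 4.1.** *For a Schwartz function $f$, the density $\operatorname{tr}f(Y_\tau)(0,0)$ is smooth in $\tau$. Its derivative of order $\beta$ is a finite sum of multilinear forms in derivatives $\partial_\tau^{\beta_i}(g_\tau,V_\tau)$ with $\sum\beta_i=\beta$. These forms depend only on $f$ and $Y_\tau$. For every $N$ and a suitable $l$, they are uniformly bounded in the norms $\|\cdot\|_{N,l}$.*

The proof is in the Appendix. We also use the following consequence of finite speed of propagation [CGT]. If two such operators, possibly on different manifolds, coincide on a ball of radius $\varrho$, then their densities at the centre differ by $O(\varrho^{-\infty})$.

*Proof of Theorem 2.2.* We begin with $\operatorname{Tr}f(P_\varepsilon)$. During the expansion we regard the hypersurface as a parameter independent of $\varepsilon$, with $V$ formed from its own profile. All estimates are uniform in this parameter, and we substitute $\Sigma_\varepsilon$ at the end.

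Let $x$ be a point with $|r|\le r_0$ and foot point $p$. Take Fermi coordinates centred at $p$, extend the coefficients to $\mathbb R^n$ by a fixed cutoff, and magnify around $x$ by $1/\varepsilon$. The resulting operator has metric and potential

$$g(re_n+\varepsilon X),\qquad V(\varepsilon,\varepsilon X',z+X_n),\qquad X=(X',X_n). \tag{4.1}$$

Let $\Theta(\varepsilon,p,r,z)$ be its density, with $r$ and $z$ treated as independent. Let $\Theta^\pm$ be the density obtained when $V$ is replaced by the constant $V^\pm(\varepsilon)$. Up to $O(\varepsilon^\infty)$, $\Theta^\pm$ can equally be computed in normal coordinates, and so it is defined on all of $M$.

By Lemma 4.1 these functions are smooth, also at $\varepsilon=0$, and have bounded derivatives. For $\pm z\ge0$, the difference of the two potentials and each of its derivatives is $O(\langle z\rangle^{-N}\langle X\rangle^{N'})$, for every $N$ and a suitable $N'$. Apply the lemma to the linear interpolation between the two potentials. It shows that $\Theta-\Theta^\pm$ decays rapidly as $z\to\pm\infty$, with all derivatives.

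The same argument removes the $O(\varepsilon^\infty)$ remainder in $u_\varepsilon$. It also gives the density $\Theta^\pm+O(\varepsilon^\infty)$ outside the tube, with an error that decays rapidly in $x$ if $M=\mathbb R^n$. Therefore

$$\operatorname{Tr}f(P_\varepsilon)=\varepsilon^{-n}\sum_\pm\int_{M^\pm_\varepsilon}\Theta^\pm+\varepsilon^{1-n}\int_{\Sigma_\varepsilon}\int_{|z|<r_0/\varepsilon}(\Theta-\Theta^{\operatorname{sgn}z})(\varepsilon,p,\varepsilon z,z)\,\alpha(p,\varepsilon z)\,dz\,dp+O(\varepsilon^\infty), \tag{4.2}$$

with the usual subtraction if $M=\mathbb R^n$.

Now expand the integrands in $\varepsilon$. At $\varepsilon=0$ the operator (4.1) is $-\Delta+W''(q(z+X_n))$, which does not depend on the geometry. By Lemma 3.1 and the multilinearity in Lemma 4.1, the coefficient of $\varepsilon^j$ in each integrand is a universal polynomial of weight at most $j$. The weight is exactly $j$ if $G=0$. The coefficient is independent of the frame because the density is. So (4.2) has the form (2.1), up to $O(\varepsilon)$.

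In the symmetric case, (3.2) and the reflection $X\mapsto-X$ give, up to $O(\varepsilon^\infty)$,

$$\Theta(-\varepsilon,p,r,-z)=\Theta(\varepsilon,p,r,z),\qquad \Theta^-(\varepsilon)=\Theta^+(-\varepsilon).$$

The $z$-integral in (4.2) thus has an even expansion, and (2.2) holds.

For $\Lambda(P_\varepsilon)$ put $t=\theta^2$, magnify by $1/(\varepsilon\theta)$, and take $f(\lambda)=e^{-\lambda}$ on the spectrum. The coefficients (4.1) become
$$g(re_n+\varepsilon\theta X),\qquad \theta^2V(\varepsilon,\varepsilon\theta X',z+\theta X_n).$$
So $\theta\in[0,1]$ is one more parameter in Lemma 4.1, and

$$\operatorname{Tr}e^{-\theta^2P_\varepsilon}=\theta^{-n}\big(\mathcal I_\theta(\varepsilon)+\varepsilon\,\mathcal R(\theta,\varepsilon)\big)+O((\varepsilon\theta)^\infty).$$

Here $\mathcal I_\theta$ is a local expression that depends smoothly on $\theta$, and $\mathcal R(\cdot,\varepsilon)$ is bounded in $C^\infty[0,1]$. Applied to $\theta^{-n}F(\theta)$, the operation defining $\Lambda$ is a continuous linear functional of $F\in C^\infty[0,1]$. This proves the claim for $\Lambda(P_\varepsilon)$.

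For $\varepsilon^2J_\varepsilon$ we argue in the same way, in normal coordinates on the hypersurface. The magnified metric is $g(\varepsilon X)$ and the potential is $-\varepsilon^2(|A|^2+\mathrm{Ric}(\nu,\nu))(\varepsilon X)$. The density is even in $\varepsilon$, and its coefficient of $\varepsilon^{2i}$ has weight $2i$. After multiplication by $\varepsilon^{-m}$, this is a surface term of (2.1) with $j=2i+1$. ∎

## 5. The lowest band

Let $T=-\varepsilon^2\Delta_{\Sigma_\varepsilon}$. Let $\mathfrak D$ be the algebra of operators on $\Sigma$ that are locally finite sums $\sum a_\beta(\varepsilon,y)(\varepsilon\partial_y)^\beta$ with smooth coefficients. Let $\mathfrak D_{\mathcal S}$ be the same class with coefficients in $\mathcal S(\mathbb R_z;\mathbb R^k)$. Its elements map functions of $y$ to functions of $(y,z)$.

We identify a function $v$ supported in the tube with $(\varepsilon\alpha)^{1/2}v(y,\varepsilon z)\in L^2(\Sigma_\varepsilon\times\mathbb R)$. This is an isometry. Up to a potential of size $O(\varepsilon^\infty)$, it transforms $P_\varepsilon$ into

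$$\tilde P=-\partial_z^2-\varepsilon^2\operatorname{div}_{\Sigma_\varepsilon}\big(g_{\varepsilon z}^{-1}d_y\,\cdot\,\big)+V+\varepsilon^2V_1(\varepsilon,y,\varepsilon z), \tag{5.1}$$

where $g_r$ is the metric of the parallel hypersurface and $V_1$ is smooth. We extend $g_r$ and $V_1$ from $|r|\le2r_0$ to all $r$, making them independent of $r$ for large $|r|$. Then
$$\tilde P=L+T+\varepsilon B,$$
where $B$ has order two in $\varepsilon\partial_y$ and its coefficients, with all their derivatives, grow at most polynomially in $z$. In particular $B\,\mathfrak D_{\mathcal S}\subset\mathfrak D_{\mathcal S}$.

The next construction is a form of adiabatic perturbation theory; compare [PST, LT]. Since $L$ does not depend on $y$, differential operators suffice.

**Lemma 5.1.** *For each $N\ge3$ there are $\Phi\in\psi+\varepsilon\mathfrak D_{\mathcal S}$ and a symmetric $K\in\mathfrak D$ such that*

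$$\tilde P\Phi-\Phi K\in\varepsilon^N\mathfrak D_{\mathcal S},\qquad \Phi^*\Phi-1\in\varepsilon^N\mathfrak D .$$

*Moreover,*

$$K=\varepsilon^2J_\varepsilon+E,\qquad E=\sum_{i\ge3}\varepsilon^iD_i. \tag{5.2}$$

*The sum is finite, and $D_i$ is a differential operator of order at most $i-1$ with coefficients smooth in $(\varepsilon,y)$.*

*Proof.* Start from $\Phi=\psi$ and $K=T$. Suppose that $\tilde P\Phi-\Phi K=\varepsilon^jF$ with $j\ge1$ and $F\in\mathfrak D_{\mathcal S}$. Add $\varepsilon^jK_j$ to $K$ and $\varepsilon^j\Phi_j$ to $\Phi$, where

$$K_j=\int\psi\cdot F\,dz,\qquad \Phi_j=-L^{-1}(F-\psi K_j).$$

Since $[T,\Phi_j]\in\varepsilon\mathfrak D_{\mathcal S}$, the new error lies in $\varepsilon^{j+1}\mathfrak D_{\mathcal S}$.

After reaching order $N$, multiply $\Phi$ on the right by the truncated binomial series of $(\Phi^*\Phi)^{-1/2}$. This conjugates $K$ modulo $\varepsilon^N$. The conjugated operator agrees modulo $\varepsilon^N$ with the symmetric operator $\Phi^*\tilde P\Phi$, which we now call $K$.

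Since $K-T\in\varepsilon\mathfrak D$, we can write $K=T+\sum_{i\ge1}\varepsilon^iD_i$ with $D_i$ of order at most $i-1$. By Taylor's formula we may take $D_1$ and $D_2$ independent of $\varepsilon$. It remains to identify them.

Differentiating $\mathcal N(\hat u)=O(\varepsilon^\infty)$ in $z$ gives

$$P_\varepsilon\hat u_z=\varepsilon^2(\partial_rH_r)\hat u_z+\varepsilon^3(\partial_r\Delta_r)\hat u+O(\varepsilon^\infty).$$

At $r=0$ we have $\partial_rH_r=-|A|^2-\mathrm{Ric}(\nu,\nu)$. The $y$-derivatives of $\hat u$ are $O(\varepsilon)$ and decay rapidly in $z$. Fix $f\in C^\infty(\Sigma)$, and let $v_f$ be $(\alpha/\sigma)^{1/2}f\hat u_z$, cut off in $r_0<|r|<2r_0$. Then, in $L^2(\Sigma_\varepsilon\times\mathbb R)$,

$$v_f=f\psi+O(\varepsilon),\qquad \tilde Pv_f=\varepsilon^2(Jf)\psi+O(\varepsilon^3).$$

For any fixed $f_1\in C^\infty(\Sigma)$ it follows that

$$\langle\Phi Kf_1,v_f\rangle=\langle\Phi f_1,\tilde Pv_f\rangle+O(\varepsilon^N)=\varepsilon^2\langle f_1,Jf\rangle+O(\varepsilon^3).$$

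The terms of order $\varepsilon$ give $D_1=0$. The terms of order $\varepsilon^2$ then give $-\Delta_\Sigma+D_2=J$. The potentials of $J_\varepsilon$ and $J$ differ by $O(\varepsilon)$, and we absorb the difference in $D_3$. ∎

To show that this construction gives all the small eigenvalues, we split a function into a multiple of $\psi$ and a remainder. This splitting is that of [AF, Ch]. For integral operators it is used in [Or] up to tangential frequencies of order $1/\varepsilon$, as it is here.

Choose $\eta_1^2+\eta_2^2=1$ with $\eta_1=1$ for $|r|\le\sqrt\varepsilon$, $\eta_1=0$ for $|r|\ge2\sqrt\varepsilon$, and $|\nabla\eta_i|\le C/\sqrt\varepsilon$.

**Lemma 5.2.** *Let $v\in H^1(M)$ with $\|v\|=1$, and put $Z(y)=\int\psi\cdot\eta_1v\,dz$. Then, uniformly in $v$,*

$$\langle v,P_\varepsilon v\rangle\ge(1-o(1))\langle Z,TZ\rangle+4\gamma(1-\|Z\|^2)-o(1).$$

*Proof.* The localization formula gives
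$$\langle v,P_\varepsilon v\rangle=\sum_i\langle\eta_iv,P_\varepsilon\eta_iv\rangle+O(\varepsilon).$$
On the support of $\eta_2$ the potential is at least $4\gamma-o(1)$. On the support of $\eta_1$, (5.1) gives
$$\tilde P\ge L+(1-C\sqrt\varepsilon)T-C\varepsilon$$
in the sense of forms. Write $\eta_1v=Z\psi+v^\perp$. This splitting is orthogonal for the forms of $L$ and of $T$. On $v^\perp$ we have $L\ge4\gamma$ and $T\ge0$. Adding the contributions proves the lemma. ∎

We use the following standard facts of semiclassical analysis; see [DS, Chapters 8 and 9] and [Zw, Chapter 14]. Let $\Psi^l_\hbar$ be the class of semiclassical operators of order $l$ on $\Sigma$ whose symbols have full expansions in powers of $\hbar$.

**(SC)** *Let $Y\in-\hbar^2\Delta+\hbar\Psi^1_\hbar$ be self-adjoint and let $f\in C_c^\infty(\mathbb R)$. Then $f(Y)\in\Psi_\hbar^{-\infty}$, and it is microlocally supported where $|\xi|^2\in\operatorname{supp}f$. For $F\in\Psi_\hbar^l$,*
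$$\operatorname{Tr}Ff(Y)\sim\sum_{j\ge0}b_j\hbar^{j-m}.$$
*Each $b_j$ is the integral of an expression in finitely many derivatives of the symbols. Coefficients and remainders are uniform over bounded families, and they depend smoothly on smooth parameters.*

Fix $\vartheta\in C_c^\infty(\mathbb R)$ equal to 1 on $[-1,3\gamma]$, and define

$$\hat K=\varepsilon^2J_\varepsilon+\hat E,\qquad \hat E=\vartheta(T)E\,\vartheta(T).$$

Then $\|\hat K-T\|\le C\varepsilon$. Eigenvalues are listed in increasing order, with multiplicity.

**Proposition 5.3.** *Uniformly over those $i$ for which one of the two eigenvalues is at most $\gamma$,*

$$\lambda_i(P_\varepsilon)=\lambda_i(\hat K)+O(\varepsilon^N). \tag{5.3}$$

*There are $O(\varepsilon^{-m})$ such indices. For each fixed $i$, the $i$-th eigenvalue of each of $P_\varepsilon$, $\hat K$ and $\varepsilon^2J_\varepsilon$ equals $\varepsilon^2\lambda_i(J)+O(\varepsilon^3)$.*

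*Proof.* Let $\Pi$ be the spectral projection of $\hat K$ for $(-\infty,2\gamma]$. Write $\Pi=f(\hat K)\Pi$ with $f\in C_c^\infty(-1,3\gamma)$. By (SC), $F\Pi$ is uniformly bounded for each $F\in\mathfrak D\cup\mathfrak D_{\mathcal S}$, and $(K-\hat K)\Pi=O(\varepsilon^\infty)$.

Cut off $\Phi\Pi$ in $r_0<|r|<2r_0$ and regard the result as a map $\mathcal U$ into $L^2(M)$. The cutoff costs $O(\varepsilon^\infty)$. Lemma 5.1 gives, in operator norm,

$$\mathcal U^*\mathcal U=\Pi+O(\varepsilon^N),\qquad P_\varepsilon\,\mathcal U=\mathcal U\hat K+O(\varepsilon^N).$$

Let $\mathcal E$ be the range of $\mathcal U$. The off-diagonal blocks of $P_\varepsilon$ with respect to $\mathcal E\oplus\mathcal E^\perp$ have norm $O(\varepsilon^N)$. The block on $\mathcal E$ has the eigenvalues of $\hat K|_{\operatorname{ran}\Pi}$, up to $O(\varepsilon^N)$.

Now let $v\perp\mathcal E$ with $\|v\|=1$. Since $\Phi\Pi=\psi\Pi+O(\varepsilon)$, the function $Z$ of Lemma 5.2 satisfies $\|\Pi Z\|=O(\varepsilon)$. Hence

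$$\langle Z,TZ\rangle\ge\langle Z,\hat KZ\rangle-C\varepsilon\ge2\gamma\|Z\|^2-o(1).$$

By Lemma 5.2 the block on $\mathcal E^\perp$ is at least $2\gamma-o(1)$. The min–max principle gives (5.3). The number of indices follows from Weyl's law for $T$.

Finally, by (5.2),

$$|\langle f,\hat Ef\rangle|\le C\sum_{i\ge3}\varepsilon^i\|\vartheta(T)f\|^2_{H^{(i-1)/2}}\le C\varepsilon^3\|f\|^2_{H^1}.$$

The last assertion follows from this bound, the smooth dependence of $J_\varepsilon$ on $\varepsilon$, and min–max. ∎

## 6. Proof of Theorem 2.3

Take $N=m+3$. The eigenvalues that are not omitted have modulus at least $c\varepsilon^2$, and $|\omega'(\lambda)|\le C/|\lambda|$. So (5.3) gives
$$\operatorname{Tr}'\omega(P_\varepsilon)=\operatorname{Tr}'\omega(\hat K)+O(\varepsilon).$$
Put

$$\Xi(s,\varepsilon)=\operatorname{Tr}\varphi(\hat K/s)-\operatorname{Tr}\varphi(\varepsilon^2J_\varepsilon/s),$$

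and fix a large constant $C_0$.

For $s\ge C_0\varepsilon^2$, each omitted eigenvalue contributes exactly 1 to its trace, so these contributions cancel. For $s\le C_0\varepsilon^2$, only boundedly many of the other eigenvalues contribute, and none does if $s\le c\varepsilon^2$. By Proposition 5.3, their contributions to the two traces differ by $O(\varepsilon)$. Therefore

$$\operatorname{Tr}'\omega(P_\varepsilon)-\operatorname{Tr}'\omega(\varepsilon^2J_\varepsilon)=-\int_{C_0\varepsilon^2}^1\Xi(s,\varepsilon)\frac{ds}s+O(\varepsilon). \tag{6.1}$$

**Lemma 6.1.** *Uniformly for $C_0\varepsilon^2\le s\le1$,*

$$\Xi(s,\varepsilon)=\sum_{j=0}^{m-1}\varepsilon^{1+j-m}s^{(m-j)/2}\,b_j(s,\varepsilon)+O(\varepsilon). \tag{6.2}$$

*The $b_j$ are defined for $0<s\le1$ and $|\varepsilon|\le\varepsilon_0$. They are continuous in $s$, smooth in $\varepsilon$, and bounded together with their $\varepsilon$-derivatives.*

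*Proof.* Let $\hat K_t=\varepsilon^2J_\varepsilon+t\hat E$. Differentiating the trace in $t$ gives

$$\Xi(s,\varepsilon)=\int_0^1\operatorname{Tr}\big[s^{-1}\hat E\,\varphi'(\hat K_t/s)\big]dt .$$

Set $\hbar=\varepsilon/\sqrt s$. We treat the dependence of the metric and of the coefficients of $J_\varepsilon$ and $D_i$ on $\varepsilon$ as a separate smooth parameter. By (5.2),

$$s^{-1}\hat E=\varepsilon F_s,\qquad F_s=\sum_{i\ge3}s^{(i-3)/2}\,\vartheta(T)\,\hbar^{i-1}D_i\,\vartheta(T),\qquad \hat K_t/s=\hbar^2J_\varepsilon+t\hbar\sqrt s\,F_s .$$

By (SC), $\vartheta(T)\in\Psi_\varepsilon^{-\infty}$, with local symbols $a(y,\xi;\varepsilon)$. Viewed as an $\hbar$-operator, it has symbols $a(y,\sqrt s\,\xi;\sqrt s\,\hbar)$. For $s\le1$ we have
$$\sqrt s\,\langle\sqrt s\,\xi\rangle^{-1}\le\langle\xi\rangle^{-1}.$$
Hence $s^{l/2}\vartheta(T)$ is bounded in $\Psi_\hbar^{-l}$ for each $l\ge0$, uniformly in $s$. The same holds for the terms and remainders of its expansion in $\hbar$.

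Since $\hbar^{i-1}D_i\in\Psi_\hbar^{i-1}$, it follows that $F_s$ is bounded in $\Psi^2_\hbar$ and that $\sqrt s\,F_s$ is bounded in $\Psi^1_\hbar$. Thus (SC) applies uniformly in $s$ and $t$, and

$$\Xi(s,\varepsilon)=\varepsilon\Big(\sum_{j=0}^{m-1}\hbar^{j-m}b_j(s,\varepsilon)+O(1)\Big).$$

Substituting $\hbar=\varepsilon/\sqrt s$ gives (6.2). ∎

Insert (6.2) in (6.1). The remainder contributes $O(\varepsilon|\log\varepsilon|)$. In the $j$-th term, extending the integral down to $s=0$ costs $O(\varepsilon^{1+j-m}\varepsilon^{m-j})=O(\varepsilon)$. So the left side of (6.1) equals

$$-\sum_{j=0}^{m-1}\varepsilon^{1+j-m}\int_0^1s^{(m-j)/2}\,b_j(s,\varepsilon)\frac{ds}s+O(\varepsilon|\log\varepsilon|). \tag{6.3}$$

It remains to show that this sum is local. For a function with a Laurent expansion in $\varepsilon$, let $[\,\cdot\,]$ denote the vector of coefficients of $\varepsilon^{-n},\dots,\varepsilon^0$. Each local expression $\mathcal I$ defines a function $[\mathcal I]$ on the set of all layers. These functions form a finite-dimensional space $\mathcal L$.

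Fix $s>0$. By (5.3),
$$\Xi(s,\varepsilon)=\operatorname{Tr}\varphi(P_\varepsilon/s)-\operatorname{Tr}\varphi(\varepsilon^2J_\varepsilon/s)+O(\varepsilon).$$
If $M=\mathbb R^n$, the relative trace is the ordinary one here, because $\varphi(P_\varepsilon^+/s)=0$. Theorem 2.2 therefore gives $[\Xi(s,\cdot)]\in\mathcal L$.

By (6.2), the integral $-\int_0^1[\Xi(s,\cdot)]\,ds/s$ converges absolutely at every layer, and it equals the bracket of the sum in (6.3). An element of $\mathcal L$ is determined linearly by its values at finitely many fixed layers. Hence this pointwise integral also belongs to $\mathcal L$. This proves the theorem. ∎

## 7. Proof of Theorem 2.1 and of its consequences

*Proof of Theorem 2.1.* Subtract (2.3) for $\varepsilon^2J_\varepsilon$ from (2.3) for $P_\varepsilon$. Theorems 2.2 and 2.3 give

$$\log|{\det}'P_\varepsilon|=\log|{\det}'(\varepsilon^2J_\varepsilon)|+\mathcal I(\varepsilon)+O(\varepsilon|\log\varepsilon|).$$

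By scaling,
$$\log|{\det}'(\varepsilon^2J_\varepsilon)|=\log|{\det}'J_\varepsilon|+2\zeta_{J_\varepsilon}(0)\log\varepsilon .$$
The operators $J_\varepsilon$ form a smooth elliptic family, and the $d$ omitted eigenvalues stay separated from the rest. So $\zeta_{J_\varepsilon}(0)$ and $\zeta'_{J_\varepsilon}(0)$ differ by $O(\varepsilon)$ from their values at $\varepsilon=0$. ∎

*Proof of Proposition 2.4.* We look for $\Sigma_\varepsilon$ as the normal graph over $\Sigma$ of a series $\sum_{j\ge1}\varepsilon^jw_j$. The function $h_0=H-\delta/\sigma$ vanishes on $\Sigma$, and its linearization is $J$. So the equation $\hat h=0$ on $\Sigma_\varepsilon$ determines $Jw_j$ from the earlier terms.

These equations are solvable if $J$ is invertible. On the sphere all the data are constants, and $J$ is invertible on constants. In the symmetric case $\hat h$ is even, so $w_j=0$ for odd $j$. Borel's lemma and a cutoff now give a layer $\tilde u_\varepsilon$ that equals $a^\pm(\varepsilon)$ outside the tube.

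Let $P$ be the linearization at $\tilde u_\varepsilon$. If $J$ is invertible, Proposition 5.3 gives $\|P^{-1}\|\le C\varepsilon^{-2}$.

For the sphere we have $d=n$. The $n$ mutually orthogonal functions $\partial_i\tilde u_\varepsilon$ satisfy $P\partial_i\tilde u_\varepsilon=O(\varepsilon^\infty)$. They lie in the orthogonal complement of the radial functions, which is invariant under $P$. So all $n$ small eigenvalues belong to that complement, and $\|P^{-1}\|\le C\varepsilon^{-2}$ on radial functions.

By elliptic regularity, the norm of $P^{-1}$ on each Sobolev space is bounded by a power of $1/\varepsilon$. The error of $\tilde u_\varepsilon$ is $O(\varepsilon^\infty)$. The contraction principle therefore gives an exact solution $\tilde u_\varepsilon+v$, with $v=O(\varepsilon^\infty)$ in every Sobolev norm.

In $\mathbb R^n$ we have $\varepsilon^2\Delta|v|^2\ge\gamma|v|^2$ outside a fixed ball. Hence $v$ decays exponentially, and it is $O(\varepsilon^\infty)$ in the Schwartz seminorms. ∎

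*Proof of Theorem 2.5.* After scaling, $P_\varepsilon$ and $P_\varepsilon^+$ are the two operators in (1.1). The omitted eigenvalues are the $n$ translation modes. We have $\varepsilon^2J=R^{-2}J_*$ and $\zeta_{J_*}(0)=\kappa_n-n$.

The radius of $\Sigma_\varepsilon$ is smooth in $\varepsilon$. So $\mathcal I(\varepsilon)=-2Q(R)+O(\varepsilon)$ for a polynomial $Q$ of degree at most $n$. Theorem 2.1 gives

$$|{\det}'P_\varepsilon|^{-1/2}=|{\det}'J_*|^{-1/2}R^{\kappa_n-n}e^{Q(R)}\big(1+O(\varepsilon|\log\varepsilon|)\big).$$

By Pohozaev's identity,
$$S=\frac1n\int|\nabla U|^2=\frac{\sigma|\mathbb S^m|R^m}n\,(1+O(\varepsilon)).$$
This proves the general formula.

Heat expansions on odd-dimensional closed manifolds have no constant term, so $\kappa_n=0$ for even $n$. On $\mathbb S^2$ we have $\operatorname{Tr}e^{-tJ_*}=e^{2t}\big(t^{-1}+\tfrac13+O(t)\big)$, so $\kappa_3=7/3$.

In the symmetric case, (2.2) shows that only odd $j$ contribute to (2.1). The radius has an even expansion in $\varepsilon$. Hence $\varepsilon^n\mathcal I(\varepsilon)$ has an odd expansion, which is the assertion about $Q$. The amplitudes for $n=2$ and $n=4$ follow from (8.1). ∎

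*Proof of Corollary 2.6.* Since $G=0$, the weights in (2.1) are exact. There are no interior invariants of weight 1 or 3. By (2.2), the volume terms are thus multiples of $\varepsilon^{-3}|M|$ and $\varepsilon^{-1}\int_M\mathrm{Scal}$, and only the surface terms $j=1,3$ remain.

The surface $\Sigma_\varepsilon$ is a graph of size $O(\varepsilon^2)$ over the minimal surface $\Sigma$. So $|\Sigma_\varepsilon|=|\Sigma|+O(\varepsilon^4)$ and $H=O(\varepsilon^2)$. Finally, the second heat coefficient and the Gauss–Bonnet theorem give

$$\zeta_J(0)=\frac{\chi(\Sigma)}6+\frac1{4\pi}\int_\Sigma\big(|A|^2+\mathrm{Ric}(\nu,\nu)\big).\qquad ∎$$

**Remark 7.1.** For $k=1$ the droplet constructed above is the usual one. By the maximum principle it takes values between $a^-(\varepsilon)$ and $a^+(\varepsilon)$. So $v=|U-a^+(\varepsilon)|$ is a positive decaying radial solution of an equation $\Delta v+f(v)=0$ with $f'(0)<0$. We may take $f<0$ beyond the stable well.

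Let $v_*$ be the first positive point where the primitive of $f$ becomes positive. Peletier and Serrin [PS] proved that such a solution is unique if $f(v)/(v-v_*)$ is nonincreasing on the part of $(v_*,\infty)$ where $f>0$. For small $\varepsilon$ this part is a short interval ending at the stable well, and $f$ is decreasing there. So the criterion applies.

## 8. Appendix

*Proof of Lemma 4.1.* Let $\mathcal H^{a,l}=\langle X\rangle^aH^l(\mathbb R^n)$ for integers $a,l$, and let $R_\mu=(Y_\tau-\mu)^{-1}$. Self-adjointness and elliptic regularity bound $R_\mu$ from $H^l$ to $H^{l+2}$. Iterating the identity $[X_i,R_\mu]=R_\mu[Y_\tau,X_i]R_\mu$ and using duality, we obtain

$$\|R_\mu\|_{\mathcal H^{a,l}\to\mathcal H^{a,l+2}}\le C\langle\mu\rangle^{N_1}|\operatorname{Im}\mu|^{-N_2}.$$

The exponents depend only on $a$ and $l$, and the bound is uniform in $\tau$.

Write $f(\lambda)=f_1(\lambda)(\lambda-i)^{-n}$, and let $\tilde f_1$ be a rapidly decreasing almost analytic extension of $f_1$. The Helffer–Sjöstrand formula [DS] gives

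$$f(Y_\tau)=\frac1\pi\int_{\mathbb C}\bar\partial\tilde f_1(\mu)\,R_\mu R_i^{\,n}\,d^2\mu .$$

Differentiate by means of $\partial_\tau R_\mu=-R_\mu(\partial_\tau Y_\tau)R_\mu$. Each $\tau$-derivative of $Y_\tau$ is a second-order operator whose coefficients are sums of multilinear expressions in the $\tau$-derivatives of $(g_\tau,V_\tau)$. It maps $\mathcal H^{a,l}$ to $\mathcal H^{a',l-2}$ for a suitable $a'$. Its norm is bounded by the corresponding products of the norms $\|\cdot\|_{N,l'}$.

Each such factor comes with one additional resolvent. So every resulting product maps the Dirac mass $\delta_0\in H^{-n}$ into some $\mathcal H^{a,n}$, where evaluation at 0 is continuous. The powers of $\langle\mu\rangle$ and $|\operatorname{Im}\mu|^{-1}$ are absorbed by $\bar\partial\tilde f_1$. The same bounds apply to Taylor remainders in $\tau$, which justifies the differentiation. ∎

*Determinants on spheres.* We show that

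$$|{\det}'J_*|=\pi^2\quad(n=2),\qquad |{\det}'J_*|=(\pi/2)^4e^{-2\zeta'(-2)}\quad(n=4). \tag{8.1}$$

On the unit circle, $|\det(-\partial^2-a^2)|=4\sin^2\pi a$. Dividing by $(1-a^2)^2$ and letting $a\to1$ gives $\pi^2$.

On $\mathbb S^3$, the operator $-\Delta+1-a^2$ has eigenvalues $j^2-a^2$ with multiplicity $j^2$, for $j\ge1$. Let $F(a)$ be the logarithm of the modulus of its determinant. Then $F(0)=-2\zeta'(-2)$ and

$$F'(a)=-2a\Big(\zeta(0)+\sum_{j\ge1}\frac{a^2}{j^2-a^2}\Big)=\pi a^2\cot\pi a .$$

Therefore

$$F(a)=F(0)+a^2\log|\sin\pi a|-\int_0^a2t\log|\sin\pi t|\,dt .$$

This identity persists across $a=1$, because both sides become continuous there after subtracting $\log|1-a^2|$.

The operator $J_*$ corresponds to $a=2$. Subtract $4\log|4-a^2|$ and let $a\to2$. The integral tends to $-4\log2$, so the limit is
$$-2\zeta'(-2)+4\log(\pi/4)+4\log2 .$$
This proves (8.1). ∎
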